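\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}

\title{Multi-parameter paraproducts without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the multi-parameter Coifman--Meyer theorem of
Muscalu, Pipher, Tao and Thiele, which yields the strong type estimates
directly in the full range of exponents.
\end{abstract}

\maketitle

\section{Introduction}

This note revisits the main result of Muscalu, Pipher, Tao and Thiele in
\cite{mptt2}. Its starting point is the following one-parameter theorem of
Coifman and Meyer \cite{cm}, extended to $p<1$ in \cite{ks}, \cite{gt}.

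\begin{theorem}\label{one}
Let $n\geq1$ and suppose that
$|\partial^\alpha m(\tau)|\lesssim|\tau|^{-|\alpha|}$ on
$\R^n\setminus\{0\}$ up to a sufficiently high order.\footnote{Constants
implicit in $\lesssim$ depend only on $n$, $d$, the Lebesgue exponents and the
constants in the hypothesis on $m$.} Then the $n$-linear Fourier multiplier
operator with symbol $m$ is bounded from
$L^{p_1}(\R)\times\dots\times L^{p_n}(\R)$ to $L^p(\R)$ whenever
\begin{equation}\label{range}
1<p_1,\dots,p_n\leq\infty,\qquad
\frac1{p_1}+\dots+\frac1{p_n}=\frac1p,\qquad 0<p<\infty.
\end{equation}
\end{theorem}

To pass to $d\geq1$ parameters, write $\xi=(\xi_1,\dots,\xi_n)$ with
$\xi_j=(\xi_j^1,\dots,\xi_j^d)\in\R^d$, and collect the $i$-th coordinates in
the vector $\overline{\xi_i}=(\xi_1^i,\dots,\xi_n^i)\in\R^n$. Consider a
bounded symbol $m$ on $\R^{nd}$ which is smooth where no $\overline{\xi_i}$
vanishes and there obeys
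\begin{equation}\label{symbol}
\bigl|\partial^{\alpha_1}_{\overline{\xi_1}}\cdots
\partial^{\alpha_d}_{\overline{\xi_d}}m(\xi)\bigr|
\lesssim\prod_{i=1}^d|\overline{\xi_i}|^{-|\alpha_i|},
\qquad |\alpha_1|+\dots+|\alpha_d|\leq nd+1.
\end{equation}
For Schwartz functions $f_1,\dots,f_n$ on $\R^d$, set
\[
T_m(f_1,\dots,f_n)(x)=\int_{\R^{nd}}m(\xi)
\widehat{f_1}(\xi_1)\cdots\widehat{f_n}(\xi_n)
e^{2\pi i x\cdot(\xi_1+\dots+\xi_n)}\,d\xi .
\]
We shall prove the following theorem. With an unspecified number of
derivatives in \eqref{symbol}, it was obtained in \cite{mptt1} for $d=2$ and
in \cite{mptt2} for all $d$.

\begin{theorem}\label{main}
If $m$ satisfies \eqref{symbol} and the exponents satisfy \eqref{range}, then
\[
\|T_m(f_1,\dots,f_n)\|_p\lesssim\|f_1\|_{p_1}\cdots\|f_n\|_{p_n}.
\]
\end{theorem}

The difficult cases are those in which $p\leq1$ or some $p_j=\infty$. In
\cite{mptt2} the operator is discretized as in \cite{mptt1}, and one family of
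bumps is expanded into compactly supported ones. After the removal of an
exceptional set, one runs a stopping time for each of the $n+1$ functions and
sums an $(n+1)$-fold series. This gives weak type estimates, and the theorem
follows by multilinear interpolation. Lacey and Metcalfe \cite{lm} gave
another proof of the paraproduct bounds, also through weak type estimates and
interpolation.

Chen and Lu \cite{cl} and Grafakos, He, Nguyen and Yan \cite{ghny} found more
direct Littlewood--Paley arguments. Their theorems allow rougher symbols than
ours, but require every $p_j$ to be finite. For $p\leq1$, the argument of
\cite{ghny} rests on a reverse square function inequality derived from Hardy
space theory. Li, Martikainen and Vuorinen \cite{lmv} reach the whole range
\eqref{range} for general multilinear singular integrals on product spaces, by
means of weighted estimates and multilinear extrapolation.

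Our proof makes two simplifications. First, we divide the symbol by a positive
function built from the Fourier transform of one compactly supported bump
(Lemma \ref{unity}). This supplies cancellation and spatial localization at
once, so there are no frequency cones, no Fourier series and no tails of bumps
to correct. Second, we sort the rectangles only once, by the size of the
\emph{product} of the square functions belonging to finite exponents. The
bounded functions take no part in the sorting, and are simply cut off to the
set occupied by each class of rectangles. Summing over the classes gives the
strong type bound in every case. We use no multilinear interpolation, weights,
Hardy spaces or BMO, and we do not use Theorem \ref{one}. The only results of
harmonic analysis quoted in the proof are the two linear inequalities on the
real line stated in \eqref{linear}.

Several ingredients are borrowed. Hybrid square and maximal functions, and the
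device of integrating them over a large portion of each rectangle, are central
to \cite{mptt1}, \cite{mptt2}. The value of compact spatial support for this
problem is the main point of \cite{mptt2}. Sorting rectangles by the level
sets of a square function, after a compactly supported Calder\'on reproducing
formula, is the method behind the atomic decomposition of Chang and Fefferman
\cite{cf}, and Lemma \ref{unity} is a multilinear version of that formula.
Averages over enlarged rectangles, with bounds independent of the enlargement,
appear in \cite{chlpz}. Closest to our last step is the work of Shaabani
\cite{sh}, who combines an atomic decomposition with locality to estimate a
mixed bi-parameter Haar paraproduct.

Section 2 reduces Theorem \ref{main} to Proposition \ref{model}, an estimate
for finite sums over dyadic rectangles. Section 3 proves that estimate, and
the Appendix contains the few lines needed for Lemma \ref{unity}. The integers
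$n$ and $d$ are arbitrary throughout.

\section{Discrete paraproducts}

We begin with a partition of unity. For $\tau\in\R^n$ put
$\tau_0=\tau_1+\dots+\tau_n$.

\begin{lemma}\label{unity}
There are a smooth, real, even function $\psi$ on $\R$, supported in $[-1,1]$
and with integral zero, and a function
$\Theta\in C_c^\infty(\R^n\setminus\{0\})$, such that
\begin{equation}\label{partition}
\sum_{0\leq a<b\leq n}\ \sum_{\nu\in\Z}
\Theta(2^\nu\tau)\,\widehat\psi(2^\nu\tau_a)\,\widehat\psi(2^\nu\tau_b)=1
\qquad(\tau\neq0),
\end{equation}
and every term of this sum is nonnegative.
\end{lemma}

Apply \eqref{partition} to each of $\overline{\xi_1},\dots,\overline{\xi_d}$
and multiply out. A term of the product is specified by a vector of scales
$k\in\Z^d$ and a pair $\{a,b\}$ for each coordinate $i$. We record the pairs
as a \emph{type} $A=(A_0,\dots,A_n)$, where $A_j$ is the set of coordinates
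whose pair contains $j$. Thus
\begin{equation}\label{two}
\text{each $i\in\{1,\dots,d\}$ lies in exactly two of $A_0,\dots,A_n$.}
\end{equation}
Write $\psi_\nu(t)=2^{-\nu}\psi(2^{-\nu}t)$. Given $A$, let $Q^j_k$ be the
operator which convolves with $\psi_{k_i}$ in the $i$-th variable for every
$i\in A_j$, and does nothing in the other variables. It depends on $k$ only
through $(k_i)_{i\in A_j}$. With
$m_k(\xi)=m(\xi)\prod_i\Theta(2^{k_i}\overline{\xi_i})$, we obtain
\begin{equation}\label{series}
T_m(f_1,\dots,f_n)=\sum_A\sum_{k\in\Z^d}
Q^0_k\,T_{m_k}(Q^1_kf_1,\dots,Q^n_kf_n).
\end{equation}
The series converges absolutely at every point, since the terms in
\eqref{partition} are nonnegative and $\widehat{f_j}\in L^1$. There are
finitely many types, so we fix one from now on.

For $z\in\R^d$ let $2^kz=(2^{k_1}z^1,\dots,2^{k_d}z^d)$. The functions
$m_k(2^{-k}\xi_1,\dots,2^{-k}\xi_n)$ are supported in a fixed compact set, and
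by \eqref{symbol} they are bounded in $C^{nd+1}$ uniformly in $k$. Their
inverse Fourier transforms $K_k$ therefore satisfy
\begin{equation}\label{kernel}
|K_k(y)|\lesssim(1+|y|)^{-nd-1},\qquad y=(y_1,\dots,y_n)\in\R^{nd}.
\end{equation}
Split $\R^{nd}$ into $Y_0=[-1,1]^{nd}$ and the shells
$Y_s=2^sY_0\setminus2^{s-1}Y_0$, $s\geq1$. Then
\begin{equation}\label{shells}
T_{m_k}(Q^1_kf_1,\dots,Q^n_kf_n)=\sum_{s\geq0}2^{-s}u_{k,s},
\end{equation}
where
\[
u_{k,s}(x)=2^s\int_{Y_s}K_k(y)\prod_{j=1}^nQ^j_kf_j(x-2^ky_j)\,dy.
\]
By \eqref{kernel}, the convergence in \eqref{shells} is uniform.

Fix $s$. A dyadic rectangle $R$ is a product of $d$ half-open dyadic
intervals, and $cR$ denotes the closed concentric rectangle with sides $c$
times as long. Define $k(R)\in\Z^d$ by writing the side lengths of $R$ as
$2^{k_1+s},\dots,2^{k_d+s}$. The paraproduct associated with a finite
collection $\D$ of dyadic rectangles is
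\[
\Pi_\D=\sum_{R\in\D}Q^0_{k(R)}\bigl(\chi_R\,u_{k(R),s}\bigr).
\]

\begin{proposition}\label{model}
For exponents as in \eqref{range}, we have
$\|\Pi_\D\|_p\lesssim\prod_{j=1}^n\|f_j\|_{p_j}$, uniformly in $s$ and $\D$.
\end{proposition}

This implies Theorem \ref{main}. Indeed, let $\K\subset\Z^d$ be finite, and
let $\D$ increase to the set of all $R$ with $k(R)\in\K$. By Fatou's lemma,
the bound of the Proposition holds for $\sum_{k\in\K}Q^0_ku_{k,s}$. Since
$\|\cdot\|_p^{\min(p,1)}$ is subadditive, we may sum in $s$ using
\eqref{shells} to get
\begin{equation}\label{finite}
\Bigl\|\sum_{k\in\K}Q^0_k\,T_{m_k}(Q^1_kf_1,\dots,Q^n_kf_n)\Bigr\|_p
\lesssim\prod_{j=1}^n\|f_j\|_{p_j}.
\end{equation}
The theorem follows from \eqref{series} and Fatou's lemma.

We next collect the properties of $\Pi_\D$ that we need. For $0\leq j\leq n$
put
\[
a^j_R(f)=\frac1{|3R|}\int_{3R}|Q^j_{k(R)}f|.
\]
In each coordinate, $Q^j_{k(R)}$ only involves translations by at most the
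corresponding side length of $R$. Hence
\begin{equation}\label{local}
\supp\Pi_\D\subseteq\bigcup_{R\in\D}3R,\qquad\text{and}\qquad
a^j_R(f)=a^j_R(f\chi_U)\ \text{ if }\ 5R\subseteq U.
\end{equation}
If $x\in R$, $k=k(R)$ and $y_j\in[-2^s,2^s]^d$, then $x-2^ky_j\in3R$. So
\eqref{kernel} gives, for $x\in R$,
\begin{equation}\label{size}
|u_{k,s}(x)|\lesssim
\prod_{j=1}^n2^{-sd}\int_{[-2^s,2^s]^d}|Q^j_kf_j(x-2^ky_j)|\,dy_j
\lesssim\prod_{j=1}^na^j_R(f_j).
\end{equation}
As $\psi$ is even, $Q^0_k$ is its own transpose. For every locally integrable
$f_0$ we conclude that
\begin{equation}\label{form}
\Bigl|\int\Pi_\D\,f_0\Bigr|\lesssim
\Lambda_\D:=\sum_{R\in\D}|R|\prod_{j=0}^na^j_R(f_j).
\end{equation}

The averages $a^j_R$ are controlled by hybrid square and maximal functions.
Let $Mf(x)$ be the supremum of the averages of $|f|$ over all axis-parallel
rectangles containing $x$, and set
\[
S_jf=\Bigl(\sum_{(k_i)_{i\in A_j}}(MQ^j_kf)^2\Bigr)^{1/2}.
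\]
When $A_j$ is empty this means $S_jf=Mf$. Note that $S_j$ does not depend on
$s$. On the real line, for $1<q<\infty$, we have
\begin{equation}\label{linear}
\begin{split}
\Bigl\|\Bigl(\sum_\mu(Mg_\mu)^2\Bigr)^{1/2}\Bigr\|_q
&\lesssim\Bigl\|\Bigl(\sum_\mu|g_\mu|^2\Bigr)^{1/2}\Bigr\|_q,\\
\Bigl\|\Bigl(\sum_\mu\sum_{\nu\in\Z}|\psi_\nu*g_\mu|^2\Bigr)^{1/2}\Bigr\|_q
&\lesssim\Bigl\|\Bigl(\sum_\mu|g_\mu|^2\Bigr)^{1/2}\Bigr\|_q.
\end{split}
\end{equation}
These are the Fefferman--Stein inequality \cite{fs} and the $\ell^2$-valued
Littlewood--Paley inequality \cite[Section 6.1]{g}, the latter valid for any
$\psi\in C_c^\infty(\R)$ with integral zero. On $\R^d$, the operator $M$ is
dominated by the composition of the $d$ one-dimensional maximal operators.
Using the first inequality in every variable, and then the second in the
variables of $A_j$, we find that
\begin{equation}\label{bounded}
\|Mf\|_q+\|S_jf\|_q\lesssim\|f\|_q,\qquad 1<q<\infty.
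\end{equation}

Finally, for any locally integrable $g_0,\dots,g_n$ we have the pointwise
bound
\begin{equation}\label{pointwise}
\sum_R\chi_R\prod_{j=0}^na^j_R(g_j)
\leq\sum_{k\in\Z^d}\prod_{j=0}^nMQ^j_kg_j
\leq\prod_{j=0}^nS_jg_j.
\end{equation}
The first inequality holds because a point lies in exactly one $R$ with a
given $k(R)$. For the second, observe that by \eqref{two} exactly two factors
involve $k_1$. The Cauchy--Schwarz inequality removes the sum over $k_1$ and
replaces these two factors by their $\ell^2$ norms in $k_1$. Repeat this with
$k_2,\dots,k_d$.

\section{Proof of Proposition \ref{model}}

Normalize $\|f_j\|_{p_j}=1$ for $1\leq j\leq n$. Let $p_0=p/(p-1)$ if $p>1$
and $p_0=\infty$ if $p\leq1$, and take any $f_0$ with $\|f_0\|_{p_0}\leq1$.
Put
\[
r=\min(p,1),\qquad J=\{0\leq j\leq n:\ p_j<\infty\},\qquad
G=\prod_{j\in J}S_jf_j.
\]
Since $\sum_{j\in J}1/p_j=1/r$, H\"older's inequality and \eqref{bounded} give
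$\|G\|_r\lesssim1$.

Delete from $\D$ every $R$ such that $a^j_R(f_j)=0$ for some $j\in J$. This
does not change $\Lambda_\D$. If $p\leq1$, then $0\notin J$, and by
\eqref{size} it does not change $\Pi_\D$ either. On each remaining rectangle,
$G\geq\prod_{j\in J}a^j_R(f_j)>0$ and $G$ is finite almost everywhere.
Consequently, with $\Omega_l=\{G>2^l\}$, the collections
\[
\D_l=\bigl\{R\in\D:\
|R\cap\Omega_l|>\tfrac12|R|\geq|R\cap\Omega_{l+1}|\bigr\},\qquad l\in\Z,
\]
form a partition of $\D$. Let $U_l=\bigcup_{R\in\D_l}5R$. On this set
$M\chi_{\Omega_l}>5^{-d}/2$, so the $L^2$ boundedness of $M$ shows that
$|U_l|\lesssim|\Omega_l|$. Therefore
\begin{equation}\label{layers}
\sum_l2^{lr}|U_l|\lesssim\sum_l2^{lr}|\Omega_l|\lesssim\int G^r\lesssim1.
\end{equation}

We claim that
\begin{equation}\label{key}
\Lambda_{\D_l}\lesssim2^l|U_l|.
\end{equation}
By \eqref{local}, the sum $\Lambda_{\D_l}$ is unchanged if we replace $f_j$ by
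$f_j\chi_{U_l}$ for each $j\notin J$. Also, at least half of every $R\in\D_l$
lies in $U_l\setminus\Omega_{l+1}$, where $G\leq2^{l+1}$. Integrating
\eqref{pointwise} over this set gives
\[
\Lambda_{\D_l}
\leq2\int_{U_l\setminus\Omega_{l+1}}G\prod_{j\notin J}S_j(f_j\chi_{U_l})
\leq2^{l+2}\int\prod_{j\in J}\chi_{U_l}\prod_{j\notin J}S_j(f_j\chi_{U_l}).
\]
The last integrand has $n+1$ factors. Each has $L^{n+1}$ norm
$\lesssim|U_l|^{1/(n+1)}$, by \eqref{bounded} and because $|f_j|\leq1$ for
$j\notin J$. H\"older's inequality now proves \eqref{key}.

If $p>1$, then $r=1$, and \eqref{form}, \eqref{key} and \eqref{layers} yield
\[
\Bigl|\int\Pi_\D\,f_0\Bigr|\lesssim\sum_l\Lambda_{\D_l}
\lesssim\sum_l2^l|U_l|\lesssim1.
\]
Hence $\|\Pi_\D\|_p\lesssim1$ by duality.

If $p\leq1$, then $r=p$, and $G$, $\D_l$, $U_l$ do not depend on $f_0$. Taking
the supremum over $\|f_0\|_\infty\leq1$, we infer from \eqref{form} and
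\eqref{key} that $\|\Pi_{\D_l}\|_1\lesssim2^l|U_l|$. By \eqref{local}, the
function $\Pi_{\D_l}$ is supported in $U_l$. So H\"older's inequality and
\eqref{layers} give
\[
\|\Pi_\D\|_p^p\leq\sum_l\|\Pi_{\D_l}\|_p^p
\leq\sum_l|U_l|^{1-p}\|\Pi_{\D_l}\|_1^p
\lesssim\sum_l2^{lp}|U_l|\lesssim1.
\]
Proposition \ref{model} and Theorem \ref{main} are proved. \qed

\medskip

We close with a remark on the domain of $T_m$. Although Schwartz functions are
not dense in $L^\infty$, the series \eqref{series} defines a bounded extension
of $T_m$ to all of $L^{p_1}\times\dots\times L^{p_n}$. Indeed, each term has a
compactly supported $C^{nd+1}$ symbol, hence a kernel bounded by
$C_k\prod_j(1+|y_j|)^{-d-1/n}$, and so makes sense for arbitrary
$f_j\in L^{p_j}$. Approximate $f_j$ by Schwartz functions, in norm if
$p_j<\infty$, and almost everywhere without increasing the norm if
$p_j=\infty$. Each term then converges pointwise, and Fatou's lemma extends
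\eqref{finite} to all $f_j\in L^{p_j}$. Now let $h_1,h_2,\dots$ be the sums in
\eqref{finite} over any pairwise disjoint finite sets $\K_1,\K_2,\dots$. All
finite sums $\sum\pm h_\mu$ are uniformly bounded in $L^p$, so
$(\sum|h_\mu|^2)^{1/2}\in L^p$ by Khintchine's inequality, and
$\|h_\mu\|_p\to0$ by dominated convergence. This is the Cauchy criterion for
the unconditional convergence of \eqref{series} in $L^p$.

\section{Appendix: proof of Lemma \ref{unity}}

Take a smooth, even function $\phi\geq0$, not identically zero and supported
in $[-\frac1{10n},\frac1{10n}]$, and let $\psi=-\phi''$. Then
\[
\widehat\psi(t)=4\pi^2t^2\int\phi(x)\cos(2\pi tx)\,dx
\]
vanishes at $t=0$ and is positive for $0<|t|\leq2n$.

Suppose that $\frac12\leq|\tau|\leq2$. The numbers $\tau_0,\dots,\tau_n$ lie
in $[-2n,2n]$, and since $\tau_0=\tau_1+\dots+\tau_n$, at least two of them
are nonzero. On this annulus, therefore, the sum
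\[
P(\tau)=\sum_{0\leq a<b\leq n}\widehat\psi(\tau_a)\widehat\psi(\tau_b)
\]
has nonnegative terms and is strictly positive. Choose a smooth $\theta\geq0$,
supported in the annulus, with $\sum_{\nu\in\Z}\theta(2^\nu\tau)=1$ for
$\tau\neq0$. Then $\Theta=\theta/P$, extended by zero, is smooth and satisfies
\eqref{partition}. \qed

\end{document}
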